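\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newtheorem{conj}{Conjecture}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\cont}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textsc{\Large Counting the fixed points of Minkowski question mark function.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The function $?(x)$ is conjectured to have exactly five fixed points. By a theorem of Gayfulin and Shulga, this would follow if the inequality $|?(p/q)-p/q|\le 1/(2q^2)$ had finitely many solutions. We prove that it has at most $Q^{C\log\log\log Q/\log\log Q}$ solutions with $q\le Q$. We obtain a bound of the same shape for the number of short intervals needed to cover the fixed points, or the intersection of the graph of $?(x)$ with any line. The conjecture itself remains open. We also show that no general procedure settles questions of this kind: for the distribution function of a random number with independent digits, it is undecidable whether there are exactly five fixed points or uncountably many.
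\end{abstract}

\section{Introduction}
Write $x\in(0,1]$ as a continued fraction $x=[a_1,a_2,\ldots]$. According to Denjoy \cite{Den} and Salem \cite{Salem}, the question mark function of Minkowski is given by $?(0)=0$ and
$$
?(x)=\sum_{k\ge1}\frac{(-1)^{k+1}}{2^{a_1+\ldots+a_k-1}}.
$$
It is a singular increasing homeomorphism of $[0,1]$, and it satisfies
\begin{equation}\label{fe}
?\Bigl(\frac{t}{1+t}\Bigr)=\frac{?(t)}{2},\qquad ?\Bigl(\frac1{2-t}\Bigr)=\frac{1+?(t)}2 .
\end{equation}
Its graph meets the diagonal at $0,\frac12,1$, and crosses it near $0.42037$ and near $0.57963$. The following statement is folklore (see \cite{Mosh,GS,Shulga}).
\begin{conj}\label{c1}
The equation $?(x)=x$ has exactly five solutions in $[0,1]$.
\end{conj}
It is not known whether the set of solutions is finite, or even countable. Gayfulin and Shulga \cite{GS} studied the smallest and the greatest fixed points in $(0,\frac12)$. They also proved that Conjecture \ref{c1} holds if only finitely many irreducible fractions satisfy
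\begin{equation}\label{gs}
\Bigl|?\Bigl(\frac pq\Bigr)-\frac pq\Bigr|\le\frac1{2q^2}.
\end{equation}
The results we know in the literature say little about the whole set of fixed points. At a non-isolated fixed point the derivative of $?(x)$ is neither $0$ nor $\infty$. By Kesseb\"ohmer and Stratmann \cite{KS} (see also \cite{Pol}), the set of all points with this property has Hausdorff dimension less than $1$, but greater than $0.87$.

In the present paper we give subpolynomial upper bounds for the number of solutions of \eqref{gs} and for the covering numbers of the set of fixed points. We do not prove Conjecture \ref{c1}. We show, however, that its analogue for another classical family of singular functions is algorithmically undecidable.

\section{Main results}
Put
$$
L(X)=\exp\Bigl(\frac{\log X\,\log\log\log X}{\log\log X}\Bigr),
$$
so that $L(X)=X^{o(1)}$. The constants in the first two theorems are absolute and effective.
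\begin{theor}\label{t1}
There exist $C,\delta_0>0$ such that for all $\lambda>0$, $c\in\mathbb R$ and $0<\delta<\delta_0$ the set
$$
\{x\in[0,1]:\ |?(x)-\lambda x-c|\le\delta\}
$$
can be covered by at most $L(1/\delta)^C$ intervals of length $\delta/\lambda$.
\end{theor}
In particular, the fixed points of $?(x)$ form a set of upper box dimension zero. Theorem \ref{t1} is proved in Section \ref{s4}. It is of the same type as Furstenberg's slicing conjecture for products of $\times2$- and $\times3$-invariant sets, established by Shmerkin \cite{Shm} and Wu \cite{Wu} (see also Yu \cite{Yu}). Our proof is elementary and does not use these results. In Section \ref{s5} we deduce a bound for the solutions of \eqref{gs}.
\begin{theor}\label{t2}
There exist $C',Q_0$ such that for $Q\ge Q_0$ at most $L(Q)^{C'}$ irreducible fractions $p/q\in[0,1]$ with $q\le Q$ satisfy $|?(p/q)-p/q|\le q^{-2}$.
\end{theor}
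Since Theorem \ref{t1} is uniform in $c$, it also gives a strong form of finiteness on average, which we prove in Section \ref{s6}.
\begin{theor}\label{t3}
Let $N(c)$ be the number of solutions of $?(x)=x+c$. Then $\int N(c)^r\,dc<\infty$ for every $r\ge1$.
\end{theor}
Now let $\mathbf p=(p_0,\ldots,p_{b-1})$ be positive numbers with sum $1$. Let $F_{\mathbf p}$ be the distribution function of a random number in $[0,1]$ whose base $b$ digits are independent and equal to $i$ with probability $p_i$. This is an increasing homeomorphism of $[0,1]$, singular unless all the $p_i$ are equal. For $b=2$ it was studied together with $?(x)$ in \cite{Salem}. The analogue of \eqref{fe} is
\begin{equation}\label{fe2}
F_{\mathbf p}\Bigl(\frac{i+t}b\Bigr)=p_0+\ldots+p_{i-1}+p_iF_{\mathbf p}(t).
\end{equation}
\begin{theor}\label{t4}
There exist an integer $b$ and an algorithm which assigns to every Turing machine $\mathcal M$ a rational vector $\mathbf p$ with $p_i=p_{b-1-i}$ and with the following properties.
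\begin{enumerate}
\item If $\mathcal M$ does not halt on the empty input, then $F_{\mathbf p}$ has exactly five fixed points, namely $0,\frac12,1$ and two irrational numbers.
\item If $\mathcal M$ halts, then the set of fixed points of $F_{\mathbf p}$ has positive Hausdorff dimension.
\end{enumerate}
In particular, no algorithm decides whether $F_{\mathbf p}$ has exactly five fixed points.
\end{theor}
We prove Theorem \ref{t4} in Section \ref{s7}. It is related to Conjecture \ref{c1} as Conway's theorem \cite{Con} is related to the $3x+1$ problem, and it does not assert that Conjecture \ref{c1} itself is unprovable. The closest earlier result is due to Dube \cite{Dube} (see also \cite{JK}): it is undecidable whether a general self-affine set in the plane meets the diagonal. In Theorem \ref{t4} the set is the graph of an increasing homeomorphism.

\section{Preliminaries}
Let $A_0(t)=t/(1+t)$ and $A_1(t)=1/(2-t)$. For a binary word $u=e_1\ldots e_l$ of length $|u|=l$ put $A_u=A_{e_1}\circ\ldots\circ A_{e_l}$, and let $u^*$ be the reversed word. Consider the Stern--Brocot interval $I_u=A_u([0,1])=[p/q,p'/q']$. By \eqref{fe}, the function $?$ maps $I_u$ onto the dyadic interval of length $2^{-l}$ with binary digits $u$. Denote
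$$
q_u(t)=(1-t)q+tq',\qquad \cont u=q+q',\qquad \kappa(u)=\frac q{q+q'} .
$$
The first lemma collects standard properties of continuants.
\begin{lem}\label{basic}
Let $u,v$ be words, $|u|\le n$, and $t,t'\in[0,1]$. Then
\begin{enumerate}
\item[(a)] $A_u(t)-A_u(t')=\dfrac{t-t'}{q_u(t)q_u(t')}$ and $?(A_u(t))-?(A_u(t'))=2^{-|u|}\bigl(?(t)-?(t')\bigr)$;
\item[(b)] $\cont u/(n+2)\le q_u(t)\le\cont u\le2^{n+1}$ and $|I_u|=1/(q_u(0)q_u(1))\ge4^{-|u|}$;
\item[(c)] $\cont{uv}=q_u(A_v(\frac12))\cont v$;
\item[(d)] $\kappa(uv)\in I_{v^*}$ and $\cont{v^*}=\cont v$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction, $A_u(t)=((1-t)p+tp')/q_u(t)$ with $p'q-pq'=1$, and $q_{uv}(t)=q_u(A_v(t))q_v(t)$. Together with \eqref{fe} this gives (a) and (c). Appending the letter $0$ or $1$ replaces $(q,q')$ by $(q,q+q')$ or $(q+q',q')$. So $\max(q,q')$ at most doubles and $\max(q/q',q'/q)$ grows by at most $1$, which gives (b). The same rule shows that $\kappa(ue)=A_e(\kappa(u))$ for a letter $e$. Hence $\kappa(uv)=A_{v^*}(\kappa(u))$. In particular $\kappa(v)=A_{v^*}(\frac12)$, and comparing denominators we get $\cont v=\cont{v^*}$.
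\end{proof}
We regard a binary word $w$ of length $MB$ as a string of $M$ \emph{digits} in base $2^B$, numbered $0,\ldots,M-1$. By $w[i,j]$ we denote the binary word formed by the digits with numbers $i,\ldots,j-1$. The next lemma is a version of the usual uniformization of a tree (see \cite[Section 2.1]{Shm2}).
\begin{lem}\label{unif}
Every non-empty set $\W$ of words of length $MB$ has a subset $\T$ with $|\T|\ge(4B)^{-M}|\W|$ and with the following property. There are integers $N_0,\ldots,N_{M-1}$ such that every prefix $w[0,i]$, $w\in\T$, is followed in $\T$ by exactly $N_i$ different digits, and these digits have equal parity.
\end{lem}
\begin{proof}
We prune the tree of prefixes for $i=M-1,\ldots,0$. At stage $i$ all vertices of level $i+1$ have equally many leaves below them. At each vertex of level $i$ keep the children of the more frequent parity, and reduce their number to the nearest power of $2$ from below. At least a quarter of them survive. There are $B$ possible powers. Keep only the vertices with the power that accounts for the most leaves.
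\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}
The idea is as follows. When two solutions separate, their subsequent digits, together with one real parameter, nearly determine their preceding digits. One value of the parameter serves for a whole word. Therefore branching forces the number of long subwords to be smaller than the number of short subwords would suggest. This loss cannot be repeated on too many scales.

Let $R$ be a large integer, $M=R^R$, $B\ge M$ and $n=MB$. Note that $n+2\le2^B$. Let $\W$ be the set of words $w$ of length $n$ for which $I_w$ contains a point $x_w$ with
\begin{equation}\label{near}
|?(x_w)-\lambda x_w-c|\le2^{-n-2}.
\end{equation}
We will show that
\begin{equation}\label{goal}
|\W|\le 2^{O(n/R)}.
\end{equation}
All implied constants in this section are absolute, and $X\approx Y$ means that $|\log(X/Y)|=O(B)$.

We may assume that $\W$ is non-empty. Take $\T$ from Lemma \ref{unif}. Since $M\log(4B)=O(n/R)$, it is enough to prove \eqref{goal} for $\T$. We call a level $i$ \emph{branching} if $N_i\ge2$.

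\begin{lem}\label{split}
Suppose that $w,w'\in\T$ first differ in the digit number $j$. Put $u=w[0,j]$, and define $t,t'$ by $x_w=A_u(t)$, $x_{w'}=A_u(t')$. Then $|t-t'|\ge4^{-B}$, $|?(t)-?(t')|\ge2^{-B}$ and
\begin{equation}\label{key}
(1+\varepsilon)\,q_u(t)q_u(t')=\lambda2^{jB}\frac{t-t'}{?(t)-?(t')},\qquad|\varepsilon|\le2^{(j+1)B-n-1}\le\frac12 .
\end{equation}
Moreover, for all branching levels $i\le j$ and all $w\in\T$ one has
\begin{equation}\label{bal}
\cont{w[i,j]}^2\approx2^{(j-i)B}.
\end{equation}
\end{lem}
\begin{proof}
The two digits have equal parity, so an interval $I_v$ with $|v|=B$ lies between $t$ and $t'$. This gives both lower bounds. Thus $|?(x_w)-?(x_{w'})|\ge2^{-(j+1)B}$. By \eqref{near},
$$\lambda(x_w-x_{w'})=(1+\varepsilon)\bigl(?(x_w)-?(x_{w'})\bigr)$$
with $\varepsilon$ as stated, and Lemma \ref{basic}(a) turns this into \eqref{key}. By \eqref{key} and Lemma \ref{basic}(b), we have $\cont{w[0,j]}^2\approx\lambda2^{jB}$ for every branching $j$ and every $w\in\T$. Finally, $\cont{w[0,j]}\approx\cont{w[0,i]}\cont{w[i,j]}$ by Lemma \ref{basic}(b),(c). This proves \eqref{bal}.
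\end{proof}

In the next two lemmas integers $m\ge1$ and $e\le M$ are fixed, and
$$
\Theta(w)=\bigl\lfloor2^{mB}\log\cont{w[0,e]}\bigr\rfloor .
$$
By Lemma \ref{basic}(b), $\Theta$ takes at most $2^{2mB}$ values.

\begin{lem}\label{mirror}
Let $i\le j<k\le e$, where $i,j,k$ are branching levels and $j-i\le k-j\le m$. Consider the pairs $w,w'\in\T$ which first differ in the digit number $j$ and have prescribed $w[j,e]$, $\Theta(w)$ and $w'[j,k]$. On these pairs $w[i,j]$ takes at most $2^{O(B)}$ values.
\end{lem}
\begin{proof}
Put $\eta=2^{-(k-j)B}$. For $X,Y$ of the same sign write $X\simeq Y$ if $|\log(X/Y)|\le2^{O(B)}\eta$. Take two of our pairs, and let $u,t,t'$ and $\tilde u,\tilde t,\tilde t'$ correspond to them as in Lemma \ref{split}. Put $\tau=A_{w[j,e]}(\frac12)$. Then
$$
t,\tilde t,\tau\in I_{w[j,k]},\qquad t',\tilde t'\in I_{w'[j,k]} .
$$
By \eqref{bal} these two intervals have length $\approx\eta$. Their images under $?$ have length $\eta$. So the lower bounds of Lemma \ref{split} give
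$$t-t'\simeq\tilde t-\tilde t',\qquad ?(t)-?(t')\simeq{?(\tilde t)}-?(\tilde t').$$
Also $|\varepsilon|\le2^B\eta$ in \eqref{key}. Hence $q_u(t)q_u(t')\simeq q_{\tilde u}(\tilde t)q_{\tilde u}(\tilde t')$.

The values of $\Theta$ coincide, so $q_u(\tau)\simeq q_{\tilde u}(\tau)$ by Lemma \ref{basic}(c). By Lemma \ref{basic}(b), the functions $\log q_u$ and $\log q_{\tilde u}$ are $2^B$-Lipschitz. We obtain first $q_u(t)\simeq q_{\tilde u}(t)$, and then $q_u(t')\simeq q_{\tilde u}(t')$.

Now $\log(q_u(t)/q_u(t'))=\psi(\kappa(u))$, and similarly for $\tilde u$, where
$$
\psi(\kappa)=\log\frac{t+\kappa(1-2t)}{t'+\kappa(1-2t')},\qquad
\psi'(\kappa)=\frac{t'-t}{(t+\kappa(1-2t))(t'+\kappa(1-2t'))}.
$$
As $|\psi'|\ge4^{-B}$ on $(0,1)$, it follows that $|\kappa(u)-\kappa(\tilde u)|\le2^{O(B)}\eta$. So all the numbers $\kappa(u)$ lie in one interval of length $2^{O(B)}\eta$. By Lemma \ref{basic}(d), this interval meets $I_{v^*}$ for every possible $v=w[i,j]$. The intervals $I_{v^*}$ have disjoint interiors, and $|I_{v^*}|\ge\cont v^{-2}\ge2^{-O(B)}\eta$ by \eqref{bal}. Thus there are at most $2^{O(B)}$ of them.
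\end{proof}

Denote
$$
H(i,j)=\log_2\#\{w[i,j]:w\in\T\},\qquad S(i,j)=\sum_{i\le l<j}\log_2N_l .
$$
Then $0\le S(i,j)\le H(i,j)\le(j-i)B$. The function $S$ is additive, while $H$ is subadditive and monotone.

\begin{lem}\label{step}
Let $m\le a\le e-m$ and $g\ge1$. Suppose that any $g$ consecutive levels in $[a-m,a+m)$ include a branching one. If $w[a,e]$ and $\Theta(w)$ are prescribed, then the binary logarithm of the number of possible words $w[a-m,a]$ is at most
$$
H(a,a+m)-S(a,a+m)+O(gB).
$$
\end{lem}
\begin{proof}
For $g>m/4$ this is trivial, since $H\ge S$. Otherwise choose branching levels
$$
j\in[a,a+g),\qquad k\in[a+m-g,a+m),\qquad i\in[2j-k,2j-k+g).
$$
Then $a-m\le i\le a-m+4g\le j$, and Lemma \ref{mirror} applies. Let $\mathcal P$ be the set of possible words $w[i,j]$, and fix one $w$ for each element of $\mathcal P$. The words $w'\in\T$ which first differ from $w$ in the digit number $j$ give
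$$(N_j-1)N_{j+1}\cdots N_{k-1}\ge2^{S(j,k)-1}$$
different words $w'[j,k]$. By Lemma \ref{mirror}, each word $w'[j,k]$ arises from at most $2^{O(B)}$ elements of $\mathcal P$. Hence
$$
\log_2|\mathcal P|\le H(j,k)-S(j,k)+O(B)\le H(a,a+m)-S(a,a+m)+O(gB).
$$
It remains to note that $w[a-m,i]$ takes at most $2^{4gB}$ values.
\end{proof}
\noindent
This double counting is in the spirit of Kaufman's estimate for exceptional projections \cite{Kau}.

For $0\le r\le R$, a \emph{segment of rank $r$} is a set of levels $\Delta=[lR^r,(l+1)R^r)\subset[0,M)$ with $l\in\mathbb Z$. We call it \emph{empty} if it contains no branching level. Put
$$
h(\Delta)=\frac{H(\Delta)}{R^rB},\qquad s(\Delta)=\frac{S(\Delta)}{R^rB}.
$$
\begin{lem}\label{drop}
Let $\Delta$ have rank $r+2$, and let $\Delta_1,\ldots,\Delta_R$ be its subsegments of rank $r+1$, from left to right. Let $\zeta$ be the proportion of empty segments among its subsegments of rank $r$. Then, with an absolute constant $C_0\ge1$,
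$$
h(\Delta)\le\frac1R\sum_{\nu=1}^Rh(\Delta_\nu)-s(\Delta)+C_0\Bigl(\zeta+\frac1R\Bigr).
$$
\end{lem}
\begin{proof}
Let $m=R^{r+1}$, and let $e$ be the right end of $\Delta$. There are at most $2^{3mB}$ choices for $\Theta(w)$ and the digits of $w$ in $\Delta_R$. Then we choose the digits in $\Delta_\nu$ for $\nu=R-1,\ldots,1$. If $\Delta_\nu\cup\Delta_{\nu+1}$ contains $z_\nu$ empty segments of rank $r$, then Lemma \ref{step} applies with $g=(z_\nu+2)R^r$. As $\sum z_\nu\le2\zeta R^2$, we get
$$
H(\Delta)\le3mB+\sum_{\nu=2}^R\bigl(H(\Delta_\nu)-S(\Delta_\nu)\bigr)+O\bigl((\zeta R^2+R)R^rB\bigr).
$$
Now add the non-negative term with $\nu=1$ and divide by $R^{r+2}B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $s_r$ be the maximum of $s(\Delta)$ over the segments of rank $r$. Then $1\ge s_0\ge\ldots\ge s_R$ and $\log_2|\T|=s_Rn$. So \eqref{goal} will follow from $s_R=O(1/R)$.

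Fix $\sigma$ with $4C_0/R\le\sigma\le\frac12$. We claim that only $O(1/\sigma)$ indices $r$ satisfy
\begin{equation}\label{band}
\sigma<s_r\le2\sigma .
\end{equation}
These indices are consecutive. Let $\Phi_r$ be the maximum of $h(\Delta)+2s(\Delta)/\sigma$ over the segments of rank $r$. By subadditivity, $\Phi_r$ is non-increasing. Under \eqref{band} we have $2\le\Phi_r\le5$.

Suppose that $r$ and $r+2$ satisfy \eqref{band}, and let $\Delta$ attain $\Phi_{r+2}$. As $h(\Delta)\le1$, we have $s(\Delta)\ge\sigma/2$. So Lemma \ref{drop} gives
$$
\Phi_{r+2}\le\Phi_{r+1}-\frac\sigma2+C_0\Bigl(\zeta+\frac1R\Bigr)\le\Phi_r-\frac\sigma4+C_0\zeta .
$$
On an empty segment $h+2s/\sigma\le1$. Hence, again by subadditivity,
$$
\Phi_{r+2}\le\zeta+(1-\zeta)\Phi_r\le\Phi_r-\zeta .
$$
The last two inequalities imply $\Phi_r-\Phi_{r+2}\ge\sigma/(4C_0+4)$, and the claim follows.

If $s_R>8C_0/R$, we sum the claim over $\sigma=\frac12,\frac14,\ldots$ with $\sigma\ge s_R/2$ and get $R+1=O(1/s_R)$. So $s_R=O(1/R)$ in all cases, and \eqref{goal} is proved.

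Given a small $\delta$, put $n_0=\lceil\log_2(1/\delta)\rceil$. Let $R$ be the greatest integer with $R^{2R}\le n_0$, and take $B=\lceil n_0/M\rceil$. Then $B\ge M$, $n_0\le n<n_0+M$ and $M\le\sqrt{n_0}$. The set in Theorem \ref{t1} is covered by at most $2^{M+3}$ sets of the form \eqref{near}, with different values of $c$. By \eqref{goal}, its image under $?$ is covered by $2^{O(n_0/R)}$ intervals of length $2^{-n}\le\delta$. Each of them confines $x$ to an interval of length $3\delta/\lambda$. Since $R\gg\log n_0/\log\log n_0$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}
Let $X\le Q$ be large. The fractions in question with $X/2<q\le X$ satisfy $|?(x)-x|\le\delta$ with $\delta=4X^{-2}$. They are at least $X^{-2}$ apart, so an interval of length $\delta$ contains at most five of them. By Theorem \ref{t1}, their number is at most $5L(Q^2)^C\le5L(Q)^{2C}$. We sum over the $O(\log Q)$ values $X=Q,Q/2,\ldots$, and add $O(1)$ for the small denominators. \qed

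\section{Proof of Theorem \ref{t3}}\label{s6}
Put $f(x)={?(x)}-x$. We call $[x,x']$ an \emph{$n$-chord} if $f(x)=f(x')$ and $2^{-n-1}<x'-x\le2^{-n}$. Let $U_n$ be the set of values of $f$ at the ends of $n$-chords. Take any finite set of solutions of $f(x)=c$. By Theorem \ref{t1}, at most $K_n$ of the intervals between its consecutive points are $n$-chords, where $K_n=2^{o(n)}$ does not depend on $c$. Hence
\begin{equation}\label{Nc}
N(c)\le\mathbf 1_{[-1,1]}(c)+\sum_{n\ge0}K_n\mathbf 1_{U_n}(c).
\end{equation}

We have $|I_{w0}|=(1-\kappa(w))|I_w|$ and $|I_{w1}|=\kappa(w)|I_w|$. So the four ratios $|I_{wv}|/|I_w|$ with $|v|=2$ are continuous functions of $\kappa=\kappa(w)\in[0,1]$ with sum $1$. They are never all equal, since this would force $\kappa=A_0(\kappa)=\frac12$. Therefore the sum of their square roots is at most $2\gamma$ for some constant $\gamma<1$. It follows that $\sum_{|w|=2k}|I_w|^{1/2}\le(2\gamma)^k$.

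Take a maximal disjoint family of $n$-chords, and let $\nu$ be its size. The function $?$ preserves the length of a chord. So $I_w$ with $|w|=2k$ contains at most
$$2^{n+1}\min(|I_w|,4^{-k})\le2^{n+1-k}|I_w|^{1/2}$$
members of the family. At most $4^k$ members lie in no such $I_w$. With $k=\lfloor n/4\rfloor$ we get $\nu\le4^k+2^{n+1}\gamma^k=O(2^{(1-\beta)n})$ for some $\beta>0$.

On an $n$-chord $f$ oscillates by at most $2^{-n}$, and every $n$-chord meets a member of the family. Hence $U_n$ has measure at most $2^{2-n}\nu=O(2^{-\beta n})$. So the series in \eqref{Nc} converges in $L^r$ for every finite $r$. \qed

\medskip\noindent
\textbf{Remark 1.} No estimate uniform in $c$ can give finiteness. Indeed, $f$ is monotone on no interval, because $?$ is singular and strictly increasing. So an arbitrarily small change of $c$ splits a change of sign of $f-c$ into at least three. By Baire's theorem, $N(c)=\infty$ on a residual subset of the range of $f$.

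\section{Proof of Theorem \ref{t4}}\label{s7}
We encode a computation as a fixed point of an order-preserving substitution of blocks. Two classical devices are used. The state is stored as a position inside a block, as in the tag systems of Cocke and Minsky \cite{CM}. Two copies of one word are desynchronized by a separating letter, as in the theory of the Post correspondence problem (see, e.g., \cite{FH}).

By Minsky's theorem \cite[Chapter 14]{Min}, there are a single program with two counters and a computable map $\mathcal M\mapsto N$ such that the program, started with the counters $(N,0)$, halts if and only if $\mathcal M$ does. We write it with the instructions \textsc{inc}, \textsc{dec} and \textsc{test} (branching on zero), which act on the first counter, the instruction \textsc{swap}, and one instruction \textsc{halt}. We may assume that it never decrements zero and that it clears both counters before halting. Minsky's construction stores any finite number of registers in one counter. Adding a register that counts the steps, we may also assume that the counters are unbounded if $\mathcal M$ does not halt.

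\medskip\noindent
\textbf{1) The graph.} Replace each instruction by a chain of vertices $\alpha$ with the following labels $\varepsilon(\alpha)$:
$$
\begin{array}{ll}
\textsc{swap}:\ 0; \qquad \textsc{inc}:\ 1,0; \qquad & \textsc{dec}:\ -1,0,0,0;\\[2pt]
\textsc{halt}:\ -1,-1,-1,-1,0,0,0; \qquad & \textsc{test}:\ -1,0,-1,0,0,0,1,0.
\end{array}
$$
Call the last three vertices of \textsc{halt} $\omega_0,\omega_1,\omega_2$, and the last four listed vertices of a \textsc{test} $\tau_0,\tau_1,\tau_2,\tau_3$. After $\tau_3$ the \textsc{test} forks into two further chains, one for each outcome, both with the labels $1,0$. The ends of the chains are joined to the first vertices of the next instructions. We identify the vertices with distinct numbers among $4,16,64,\ldots$, increasing along the edges inside each instruction. Let $V$ be the greatest vertex, and put $k=10V$.

Define a walk $\alpha_0,\alpha_1,\ldots$, starting at the first vertex of the initial instruction, and the numbers
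$$n_0=N+2,\qquad n_1=2,\qquad n_{t+2}=n_t+\varepsilon(\alpha_t).$$
At a fork the walk takes the zero branch if $n_t$ was $0$ at $\tau_0$. The walk stops at $\omega_2$. Whenever it enters an instruction at time $t$, the counters of the program are $(n_t-2,n_{t+1}-2)$. Before the stop, $n_t=0$ occurs only at $\omega_0,\omega_1$, and at $\tau_0,\tau_2$ when the tested counter is zero. In an infinite walk $n_t+n_{t+1}\ge2$ for all $t$.

\medskip\noindent
\textbf{2) The tape.} Define the increasing sequence
$$
P_0=k+\alpha_0,\qquad P_{t+1}=P_t+kn_t+\alpha_{t+1}-\alpha_t .
$$
Let $z_0=3$, let $z_P=1$ if $P$ is one of the $P_t$, and let $z_P=0$ otherwise. We call the letter at the place $P_t$ the \emph{marker $t$}. Cut $z=z_0z_1\ldots$ into blocks $X_0,X_1,\ldots$ of length $k$. If the walk stops, we end $z$ with the block of the last marker.

Denote by $E_{\alpha,\ldots}$ the block with ones at the listed places (counted from $0$) and zeros elsewhere. Since $P_t\equiv\alpha_t\pmod k$, every $X_i$ with $i\ge1$ is one of the following \emph{admissible} blocks:
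$$
0^k;\qquad E_\alpha\ \ (\alpha\ne\omega_0,\omega_1,\omega_2);\qquad E_{\tau_0,\tau_1};\qquad E_{\tau_2,\tau_3};\qquad E_{\omega_0,\omega_1,\omega_2}.
$$
For $\alpha_t\ne\omega_0,\omega_1,\omega_2$ put
$$
d_t=(P_{t+3}-P_{t+2})-(P_{t+1}-P_t)=k\varepsilon(\alpha_t)+\alpha_{t+3}-\alpha_{t+2}-\alpha_{t+1}+\alpha_t .
$$
The three vertices after $\alpha_t$ are determined by $\alpha_t$, unless $\alpha_t$ is $\tau_1,\tau_2$ or $\tau_3$. In these cases the zero branch is taken exactly when the marker $t$ shares its block with another marker. So $d_t=d(\alpha_t)$ for a marker that is alone in its block, and $d_t=\tilde d(\alpha_t)$ otherwise, where the functions $d,\tilde d$ are read off the graph. Define
\begin{align*}
\rho(0^k)&=0^k,\\
\rho(E_\alpha)&=0^\alpha\,1\,0^{k-\alpha-1+d(\alpha)},\\
\rho(E_{\alpha,\alpha'})&=0^\alpha\,1\,0^{\alpha'-\alpha-1+\tilde d(\alpha)}\,1\,0^{k-\alpha'-1+\tilde d(\alpha')},\\
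\rho(E_{\omega_0,\omega_1,\omega_2})&=0^{\omega_0}\,1\,0^{k-\omega_2-1}.
\end{align*}
All the exponents are positive. Indeed, the last exponents in the second and third lines have the form $k(1+\varepsilon(\alpha_t))+\alpha_{t+3}-\alpha_{t+2}-\alpha_{t+1}-1$, and after a label $-1$ the next three vertices are increasing powers of $4$. The middle exponent equals $\tau_3-\tau_2-1$ for $\alpha=\tau_0$, and it is at least $k-V$ for $\alpha=\tau_2$.

\begin{lem}\label{order}
Let $X,Y$ be admissible blocks with $X<Y$ lexicographically. Then for some word $Z$ the word $\rho(X)$ begins with $Z0$, and $\rho(Y)$ begins with $Z10$.
\end{lem}
\begin{proof}
The map $\rho$ preserves the place of the first marker and fixes $0^k$. This leaves only the case $X=E_\alpha$, $Y=E_{\alpha,\alpha'}$. Here the second marker of $\rho(Y)$ has the place $\alpha'+\tilde d(\alpha)\le4V+d(\alpha)$. This is less than the length $k+d(\alpha)$ of $\rho(X)$.
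\end{proof}

For $i\ge1$ let $t$ be the first index with $P_t\ge ki$, and put $c_i=ki+P_{t+2}-P_t$. If $X_i$ is the last block, put $c_{i+1}=k(i+1)$. Finally, put $\rho(X_0)=z_0\ldots z_{c_1-1}$. This word is computed from $N$ and the first two steps of the walk.

\begin{lem}\label{self}
One has $\rho(X_0)\ldots\rho(X_i)=z_0\ldots z_{c_{i+1}-1}$ for every block $X_i$. If the walk is infinite, then $c_i>k(i+1)$ for all $i\ge1$.
\end{lem}
\begin{proof}
With $t$ as above, we prove by induction also that $P_{t+1}<c_i\le P_{t+2}$. The upper bound holds by definition. For $i=1$ the lower bound holds because $c_1=P_2-\alpha_0$ and $n_1=2$.

These inequalities mean that the first marker at or after $c_i$ is the marker $t+2$. Its distance from $c_i$ is $P_t-ki$. If $X_i$ has no markers, one marker or two markers, then $c_{i+1}-c_i$ equals $k$, $k+d_t$ or $k+d_t+d_{t+1}$ respectively. This is the length of $\rho(X_i)$. In the third case the marker $t+3$ is at the distance $\alpha_{t+1}+d_t$ from $c_i$, as in $\rho(X_i)$. Since the last exponents in the definition of $\rho$ are positive, the inequalities hold for $i+1$. So the part of $z$ in $[c_i,c_{i+1})$ has no further markers, and it equals $\rho(X_i)$. For the last block, $c_i=ki+\omega_2-\omega_0$ and the equality is immediate.

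In an infinite walk, $c_i-ki=P_{t+2}-P_t\ge2k-V>k$.
\end{proof}

\noindent
\textbf{3) The function.} We now work in base $8$ and put $b=8^{2k}$. This number does not depend on $\mathcal M$. For an octal word $u$, let $[u]$ be the closed interval of the numbers $0.u\ldots$. Let $X=x_1\ldots x_k$ be either $X_0$ or an admissible block, and let $\rho(X)=y_1\ldots y_l$. Put
$$
v(X)=x_12\,x_22\ldots x_k2,\qquad u(X)=2y_1\,2y_2\ldots2y_l,
$$
with two exceptions. We omit the initial $2$ of $u(X_0)$, and we append a $2$ to $u(E_{\omega_0,\omega_1,\omega_2})$. By Lemma \ref{self}, for a finite or an infinite walk,
\begin{equation}\label{same}
v(X_0)v(X_1)\ldots=u(X_0)u(X_1)\ldots=z_02\,z_12\ldots
\end{equation}
Each $[v(X)]$ has the form $[i/b,(i+1)/b]$. For admissible $X$ these intervals lie in $(0,\frac14)$, and they are disjoint because all $v(X)$ end with $2$. The corresponding intervals $[u(X)]$ lie in $(\frac14,\frac38)$. By Lemma \ref{order} they are disjoint and arranged in the same order. Further, $J=[v(X_0)]$ lies in $(\frac38,\frac7{16})$. The word $u(X_0)$ begins with $v(X_0)02$, so $[u(X_0)]$ lies in the interior of $J$.

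Hence we can compute rational numbers $0=\varphi_0<\varphi_1<\ldots<\varphi_{b/2}=\frac12$ such that
\begin{itemize}
\item $[\varphi_i,\varphi_{i+1}]=[u(X)]$ whenever $[i/b,(i+1)/b]=[v(X)]$;
\item $\varphi_i\in(\frac14,\frac38)$ for $1\le i<b/4$;
\item $\varphi_i$ is an interior point of $J$ for $b/4\le i<b/2$.
\end{itemize}
Put $\varphi_{b-i}=1-\varphi_i$, $p_i=\varphi_{i+1}-\varphi_i$ and $F=F_{\mathbf p}$. Then $F(i/b)=\varphi_i$ and $F(1-x)=1-F(x)$. By \eqref{fe2},
\begin{equation}\label{conjug}
F\bigl(0.v+8^{-|v|}t\bigr)=0.u+8^{-|u|}F(t)
\end{equation}
for $t\in[0,1]$, $v=v(X_0)\ldots v(X_i)$ and $u=u(X_0)\ldots u(X_i)$.

Let us check that every fixed point of $F$ in $(0,\frac12)$ belongs to $J$. By the choice of the $\varphi_i$, we have $F(x)>x$ between $1/b$ and $J$, and $F(x)<x$ between $J$ and $\frac12-\frac1b$. Next, $p_0>\frac14$ and $p_{b/2-1}>\frac1{16}$. If $b^{-r-1}<t\le b^{-r}$ with an integer $r\ge0$, then $F(t)\ge p_0^{r+1}\ge t/4$. So for $0<t\le1$
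$$
F\Bigl(\frac tb\Bigr)=p_0F(t)>\frac tb,\qquad
\frac12-F\Bigl(\frac12-\frac tb\Bigr)=p_{b/2-1}F(t)>\frac tb .
$$
This excludes the two remaining intervals.

\medskip\noindent
\textbf{4) The two cases.} Suppose that $\mathcal M$ does not halt, and let $x\in J$ be a fixed point. If $x\in[v(X_0)\ldots v(X_i)]$, then by \eqref{conjug} and Lemma \ref{self}
$$
x=F(x)\in[u(X_0)\ldots u(X_i)]\subset[v(X_0)\ldots v(X_{i+1})].
$$
By induction, $x=0.z_02z_12\ldots$. This number is indeed fixed, by \eqref{same} and \eqref{conjug}. It is irrational, because there are infinitely many markers and the gaps between them are unbounded. By symmetry, the fixed points of $F$ are exactly $0,x,\frac12,1-x,1$.

Suppose that $\mathcal M$ halts. Then \eqref{same} is a finite word $U$. By \eqref{conjug}, the similarity $T(t)=0.U+8^{-|U|}t$ commutes with $F$, and so does $1-T$. These two contractions of $[0,1]$ have disjoint images and map the closed set of fixed points into itself. So this set contains their attractor, which has Hausdorff dimension $1/(3|U|)>0$. \qed

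\medskip\noindent
\textbf{Remark 2.} Apply Theorem \ref{t4} to a machine that searches for a contradiction in ZFC. If ZFC is consistent, we get an explicit rational $\mathbf p$ for which $F_{\mathbf p}$ has exactly five fixed points. By G\"odel's second theorem, this fact cannot be proved in ZFC.

\medskip\noindent
\textbf{Remark 3.} The second case of Theorem \ref{t4} shows that Theorem \ref{t1} fails for general singular functions defined by equations like \eqref{fe}. The special property of $?(x)$ that we used is Lemma \ref{basic}(d): the ratio of the denominators of a Stern--Brocot interval records its last digits.

\begin{thebibliography}{99}\small
\bibitem{CM} J. Cocke, M. Minsky, Universality of tag systems with $P=2$, J. ACM 11 (1964), 15--20.
\bibitem{Con} J. H. Conway, Unpredictable iterations, Proc. Number Theory Conf., Boulder, 1972, 49--52.
\bibitem{Den} A. Denjoy, Sur une fonction r\'eelle de Minkowski, J. Math. Pures Appl. 17 (1938), 105--151.
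\bibitem{Dube} S. Dube, Undecidable problems in fractal geometry, Complex Systems 7 (1993), 423--444.
\bibitem{FH} O. Finkel, V. Halava, On the complexity of the bi-infinite Post correspondence problem, arXiv:2606.10930.
\bibitem{GS} D. Gayfulin, N. Shulga, Diophantine properties of fixed points of Minkowski question mark function, arXiv:1811.10139.
\bibitem{JK} T. Jolivet, J. Kari, Undecidable properties of self-affine sets and multi-tape automata, arXiv:1401.0705.
\bibitem{Kau} R. Kaufman, On Hausdorff dimension of projections, Mathematika 15 (1968), 153--155.
\bibitem{KS} M. Kesseb\"ohmer, B. O. Stratmann, Fractal analysis for sets of non-differentiability of Minkowski's question mark function, J. Number Theory 128 (2008), 2663--2686.
\bibitem{Min} M. Minsky, Computation: Finite and Infinite Machines, Prentice-Hall, 1967.
\bibitem{Mosh} N. Moshchevitin, On some open problems in Diophantine approximation, arXiv:1202.4539.
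\bibitem{Pol} M. Pollicott, The Hausdorff dimension of the set where the Minkowski question mark function has infinite derivative, arXiv:2606.12196.
\bibitem{Salem} R. Salem, On some singular monotonic functions which are strictly increasing, Trans. Amer. Math. Soc. 53 (1943), 427--439.
\bibitem{Shm} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, Ann. of Math. 189 (2019), 319--391.
\bibitem{Shm2} P. Shmerkin, Slices and distances: on two problems of Furstenberg and Falconer, arXiv:2109.12157.
\bibitem{Shulga} N. Shulga, Derivative of the iterations of Minkowski question mark function in special points, arXiv:2104.08897.
\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets, Ann. of Math. 189 (2019), 707--751.
\bibitem{Yu} H. Yu, An improvement on Furstenberg's intersection problem, arXiv:1811.11073.
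\end{thebibliography}

\end{document}
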